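# Tight Bounds for Distributed Rank and Count Tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Yi and Zhang showed that tracking a count over $k$ distributed streams, with constant failure probability, costs $\Theta(\frac{\sqrt k}{\varepsilon}\log N)$. For the more general problem of tracking ranks they left a gap of $\log^{3/2}\frac1{\varepsilon\sqrt k}$. We close it by improving both sides. With $\Theta(\log N)$-bit words, rank tracking costs
$$\Theta\Big(\frac{\sqrt k}{\varepsilon}\Big(\log N+\log^{3/2}\frac{2}{\varepsilon\sqrt k}\Big)\Big)\ \text{ words randomized, and }\ \Theta\Big(\frac{k}{\varepsilon}\Big(\log N+\log^{2}\frac1\varepsilon\Big)\Big)\ \text{ words deterministically.}$$
These are the two ends of one bound that is tight for every failure probability. For count tracking we prove tight lower bounds for every failure probability, both for correctness at a given time and for correctness at all times.

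## 1. Introduction

### Model

We use the model of Huang, Yi and Zhang [HYZ]. At most $N$ elements arrive over time at $k$ sites. Each site has an instantaneous two-way channel to a coordinator. A party acts only upon receiving an element or a message. The input is fixed in advance, and $n$ denotes the number of elements that have arrived so far.

A word has $w\ge\log N$ bits, and every message costs at least one word. Elements come from an ordered universe of size between $N$ and $2^w$. The cost of a protocol is its expected communication on the worst input. We write $\log$ for $\log_2$.

In **rank tracking** the elements are distinct. For each fixed time and query $x$, the coordinator must estimate the number of elements smaller than $x$ within $\pm\varepsilon n$, with failure probability at most $\delta$. In **frequency tracking** elements may repeat, and it must estimate the multiplicity of $x$. In **count tracking**, a special case of both, it must estimate $n$. **All-times count tracking** requires that, with probability $1-\delta$, the estimate of $n$ is correct at all times simultaneously.

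Put $L=\ln(1/\delta)$, with $L=\infty$ for $\delta=0$. Throughout, $\varepsilon$ is below a small absolute constant, and
$$0\le\delta\le 0.1,\qquad k\le L/\varepsilon^2,\qquad N\ge (k/\varepsilon)^4 .$$
Similarly, [HYZ] assume that $k\le1/\varepsilon^2$ and that $N$ is sufficiently large.

### Previous results

For $\delta=0.1$, [HYZ] proved that count and frequency tracking cost $\Theta(\frac{\sqrt k}\varepsilon\log N)$. Xiong, Zhu and Huang [XZH] and Cohen, Shechner and Stemmer [CSS] later gave counting protocols that withstand adaptive inputs, including guarantees for small $\delta$ and for all times.

For ranks, the best bounds I know of are those of [HYZ] (randomized) and of Yi and Zhang [YZ] (deterministic). The table compares them with ours, for $w=\Theta(\log N)$. In the first row, $k\le1/\varepsilon^2$ and $h_0=\log\frac2{\varepsilon\sqrt k}$.

| Rank tracking | Previous upper bound | Previous lower bound | This paper |
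|---|---|---|---|
| $\delta=0.1$ | $O(\frac{\sqrt k}\varepsilon h_0^{3/2}\log N)$ | $\Omega(\frac{\sqrt k}\varepsilon\log N)$ | $\Theta(\frac{\sqrt k}\varepsilon(h_0^{3/2}+\log N))$ |
| deterministic | $O(\frac k\varepsilon\log^2\frac1\varepsilon\,\log N)$ | $\Omega(\frac k\varepsilon\log N)$ | $\Theta(\frac k\varepsilon(\log^2\frac1\varepsilon+\log N))$ |

### New results

Define
$$f(d)=\frac{\sqrt{kd\,\min\{L,kd\}}}{\varepsilon},\qquad A=f(1),\qquad h=\log\frac{2A}{k},\qquad B=f(h).$$
Our assumptions give $k\le A\le k/\varepsilon$, so $h\ge1$. For $c\ge1$ we have $f(d)\le f(cd)\le cf(d)$, so $A\le B\le hA$.

**Theorem 1.** Rank tracking has message complexity $\Theta(A\log N)$ and word complexity
$$\Theta\big((A+hB/w)\log N\big).$$
One protocol attains both bounds. For $\delta=0$ it is deterministic.

The table shows the cases $\delta=0.1$ and $\delta=0$. For $\delta=0.1$ there are two consequences.

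- If $\log N\ge h_0^{3/2}$, ranks can be tracked with $O(\frac{\sqrt k}\varepsilon\log N)$ words, the cost of tracking a single count.
- If $N=\mathrm{poly}(1/\varepsilon)$, $w=\Theta(\log N)$ and, say, $k\le1/\varepsilon$, then ranks cost a factor $\Theta(\sqrt{\log(1/\varepsilon)})$ more than counts.

For $\delta=0.1$ the protocol can also be run within the space bound of [HYZ], in expectation (Section 2.5).

**Theorem 2.**

(a) Count tracking and frequency tracking cost $\Theta(A\log N)$.

(b) Let $k\le 1/\varepsilon^2$ and $L_*=\ln\frac{\log N}{\delta\varepsilon\sqrt k}$. All-times count tracking costs
$$\Theta\Big(\frac{\sqrt{k\min\{L_*,k\}}}{\varepsilon}\log N\Big).$$

Both statements hold for messages and for words.

In Theorem 2, only the lower bounds are claimed as new. They strengthen the lower bound of [HYZ] by factors of order $\sqrt{\min\{L,k\}}$ and $\sqrt{\min\{L_*,k\}}$.

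### Ideas and credit

Rounds, chunks, the dyadic decomposition of time and the geometric correction term come from [HYZ]. Samples annotated with ranks come from [HWYL], and a tree of counters from [YZ].

Treating time as a coordinate relates rank tracking to planar approximate range counting. For that static, single-party problem, Wei and Yi [WY] proved a tight space bound of $\Theta(\frac1\varepsilon(\log^2\frac1\varepsilon+\log n))$ bits. Like them, we name few elements explicitly and encode monotone sequences compactly. Our encoders must in addition work online, and the randomized one must be unbiased.

Our lower bound, like theirs, uses nets as hard instances and Halász's Riesz products [Ha]. The new ingredient is to build the product from martingale differences of the posterior distribution of the input. It can then be averaged over either queries or inputs, which handles $k$ interacting sites and every $\delta$ at once. The exponent $3/2$ also occurs in the $L_2$ metric entropy of bivariate distribution functions [BGL].

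### Standard tools

Say that $Z$ has *scale* $\tau$ if $\mathbb E e^{|Z|/\tau}\le2$. For independent centered $Z_i$ of scales $\tau_i$, Bernstein's inequality [V, §2.8], in the maximal form given by Doob's inequality, states that
$$\Pr\Big[\max_j|Z_1+\dots+Z_j|>u\Big]\le 2\exp\Big(-c\min\Big\{\frac{u^2}{\sum_i\tau_i^2},\frac u{\max_i\tau_i}\Big\}\Big).\tag{1}$$

We also use the reverse Chernoff bound. There is an absolute constant $c_1\in(0,1)$ such that, for $k/2\le s\le k$ and $1\le\lambda\le k$,
$$\Pr\big[\mathrm{Bin}(s,\tfrac12)\ge s/2+c_1\sqrt{k\lambda}\big]\ge c_1e^{-\lambda}.\tag{2}$$

## 2. The protocols

### 2.1 Rounds, chunks and pivots

Let $C$ be a large constant. Let $a$ and $b$ be the least powers of two with $a\ge CA/k$ and $b\ge CB/k$. Then $a\le b$ and $\log b=O(h\log C)$.

To avoid rounding issues, replace each element by $kb$ distinct copies that are consecutive in the order. This scales $n$ and all ranks by $kb$. The stream length remains $N^{O(1)}$, and an element still takes $O(1)$ words. From now on we refer to the new stream, in which $n\ge kb$ whenever a query is asked.

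In round $r=0,1,\dots$, each site cuts its arrivals into *chunks* of $m=b2^r$ elements and announces each completed chunk. After $k$ announcements the coordinator broadcasts the start of the next round. Unfinished chunks then receive no more elements.

This structure is deterministic. There are $O(\log N)$ rounds, each with at most $2k$ chunks, and a query in round $r$ has $n\ge km/2$. Put $\alpha=m/a$ and $\beta=m/b$. These are integers with $\beta\mid\alpha$, and they double each round. In the current round,
$$\alpha\le \frac{2n}{CA},\qquad \beta\le\frac{2n}{CB}.\tag{3}$$

Each chunk is handled separately with independent coins, and the coordinator adds up the estimates. Divide a chunk into at most $a$ *blocks* of $\alpha$ consecutive arrivals. Elements of completed blocks are *settled*. At the end of each block the site sends one message, containing everything that it has to send at that moment.

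Some settled elements are *pivots*. When a block ends, the site inserts its elements one at a time into the sorted list of settled elements. Whenever a run of consecutive non-pivots reaches length $2\alpha+1$, its median becomes a pivot and is sent to the coordinator. After the first such split every run has at least $\alpha$ elements, so there are at most $a$ pivots.

Let $F(y)$ be the number of settled elements that are at most $y$. Given a query $x$, let $y$ be the largest pivot below $x$, or $-\infty$ if there is none. The rank of $x$ in the chunk is $F(y)$ plus the size of the *remainder*, which consists of the settled elements in $(y,x)$ and the unsettled elements below $x$. The remainder has at most $3\alpha$ elements.

The next two lemmas convey $F$ on the pivots without naming any further element.

### 2.2 A randomized encoder

**Lemma 3.** Using $O(b\log b)$ expected bits per chunk, sent at ends of blocks, the coordinator can estimate $F(y)$ for any fixed time and pivot $y$. The error is a sum of at most $1+\log a$ independent centered variables of scale $O(\beta)$.

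*Proof.* The site *marks* each element independently with probability $1/\beta$. The number $\mu$ of marks is binomial with mean at most $b$.

The site keeps a sorted list of the pivots and the settled marks. When an element joins this list or becomes a pivot, the site sends its position in the list and its type. The coordinator thus knows the block of each mark and its order relative to all marks and pivots, though not its value. This costs $O((\mu+a)\log(\mu+a))$ bits, which is $O(b\log b)$ in expectation.

Consider a dyadic interval of blocks, and let $J$ be its set of elements. When $J$ is complete, let $z_1<\dots<z_s$ be its marks, and let $\rho_j=|\{e\in J:e\le z_j\}|$. The site draws a fresh uniform $U_J\in[0,1)$ and sends the numbers
$$g_j=\lfloor\rho_j/\beta+U_J\rfloor .$$
They form a nondecreasing sequence in $[0,|J|/\beta]$, so writing the differences in unary takes at most $s+|J|/\beta$ bits. This sums to at most $\mu+b$ on each of the $1+\log a$ dyadic levels.

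At any time, the settled elements are a disjoint union of at most $1+\log a$ complete dyadic sets $J$. For each of them we must estimate $\rho=|\{e\in J:e\le y\}|$. If $z_j$ is the largest mark of $J$ that is at most $y$, the estimate is $\beta g_j+\beta-1$. If there is no such mark, the estimate is $0$.

To analyze this, scan the $\rho$ elements downward from $y$, and continue with fictitious coins if none is marked. Let $G$ be the number of failures before the first success. It is geometric with mean $\beta-1$.

- If $G<\rho$, then $\rho_j=\rho-G$. The error is $\beta-1-G$ plus a rounding error, which is centered given the marks and at most $\beta$ in absolute value.
- If $G\ge\rho$, the error is $-\rho$. By memorylessness this equals $\mathbb E[\beta-1-G\mid G\ge\rho]$.

The error therefore has mean zero and absolute value at most $G+2\beta$, so its scale is $O(\beta)$. Disjoint sets $J$ use independent coins. ∎

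### 2.3 A deterministic encoder

**Lemma 4.** Using $O((b+a\log b)\log a)$ bits per chunk, sent at ends of blocks, the coordinator can deterministically estimate $F(y)$ within $O(\beta\log a)$, at all times and for all pivots $y$.

*Proof.* Both parties keep the pivots in the same scapegoat tree [GR]. This is a deterministic binary search tree, updated by inserting leaves and rebuilding subtrees. Over at most $a$ insertions, every path from the root has at most $\ell=\Theta(\log a)$ nodes, and the rebuilt subtrees have total size $O(a\log a)$.

For a node $z$, let $z^-$ be its largest ancestor smaller than $z$, or $-\infty$ if there is none. Put $c_z=F(z)-F(z^-)$. Then $F(y)$ is the sum of $c_z$ over the nodes $z\le y$ on the path from the root to $y$. An element contributes to $c_z$ only for nodes on its search path. Inserting a leaf or rebuilding a subtree does not change $z^-$ for any other node.

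The coordinator stores integers $g_z\le c_z/\beta$ and uses $\beta g_z$ in place of $c_z$. Call $e_z=c_z/\beta-g_z\ge0$ the *deficit* of $z$. At the end of a block the site does the following.

1. For each inserted or rebuilt node, it sends $g_z=\lfloor c_z/\beta\rfloor$ in $O(\log b)$ bits.
2. While some path from the root has total deficit above $2\ell$, it sends the index of the last node of that path and, in unary, $\lfloor e_z\rfloor$ for each node on it. Both parties add these numbers to the corresponding $g_z$.

Afterwards every estimate has error at most $2\ell\beta$. Step 1 costs $O(a\log a\log b)$ bits in total.

For step 2, use the potential $\Phi=\sum_z e_z\ge0$. Each settled element raises $\Phi$ by at most $\ell/\beta$, and each node handled in step 1 raises it by less than $1$. The total increase is at most $b\ell+O(a\log a)=O(b\log a)$. An iteration of step 2 lowers $\Phi$ by $u=\sum\lfloor e_z\rfloor>\ell$ and costs $O(\log a+\ell+u)=O(u)$ bits. So step 2 costs $O(b\log a)$ bits in total. ∎

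### 2.4 The upper bound in Theorem 1

In the error bounds below, $\alpha$ and $\beta$ refer to the current round. Earlier rounds contribute geometrically decreasing amounts to all sums over chunks. The constants hidden in the error bounds do not depend on $C$.

**Remainders.** If $L\ge k$, ignore the remainders. The total error is $O(k\alpha)=O(\varepsilon A\alpha)$.

If $L<k$, the site also sends each arriving element with probability $1/\alpha$. The coordinator can tell which sampled elements lie in the remainder, and it multiplies their number by $\alpha$. That number is binomial with mean at most $3$, so the error is centered and has scale $O(\alpha)$. By (1), with probability at least $1-\delta/2$ the total error is
$$O\big(\alpha(\sqrt{kL}+L)\big)=O(\varepsilon A\alpha).$$

**Ranks of pivots.** If $L\ge kh$, use Lemma 4. The total error is $O(k\beta\log a)=O(\varepsilon B\beta\log C)$.

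If $L<kh$, use Lemma 3. By (1), with probability at least $1-\delta/2$ the total error is
$$O\big(\beta(\sqrt{kL\log a}+L)\big)=O(\varepsilon B\beta\log C).$$

By (3), the overall error is $O(\frac{\log C}{C})\,\varepsilon n$. This is at most $\varepsilon n$ for a large enough constant $C$. For $\delta=0$ no coins are used.

**Cost.** In expectation, a chunk uses $O(a)$ messages, names $O(a)$ elements, and sends $O(bh)$ further bits. For Lemma 4 the last bound holds because $L\ge kh$ implies $b=\Theta(ah)$. There are $O(k\log N)$ chunks. The total is therefore $O(A\log N)$ messages and $O((A+hB/w)\log N)$ words. ∎

### 2.5 Small space for $\delta=0.1$

As described, a site stores its current chunk. For $\delta=0.1$ and $k\le1/\varepsilon^2$ this can be avoided. Always use the remainder sample and Lemma 3, with two changes.

First, make each element a pivot independently with probability $1/\alpha$. The expected number of pivots is at most $a$. The remainder has expected size at most $2\alpha$, so the error in estimating it has variance at most $2\alpha^2$.

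Second, replace each $\rho_j$ by its estimate from an independent streaming summary of $J$. We use the summary of [ACH+], as in [HYZ, §4]. For a parameter $\eta$, it uses $O(\eta^{-1}\log^{3/2}(2/\eta))$ words and keeps a weighted subset that gives unbiased ranks with variance $O(\eta^2|J|^2)$. Take $\eta=\beta/|J|$. The estimates are monotone and have expectation at most $|J|$, so the bound on the expected length of the unary codes still holds.

Given the pivots, the errors of the different sets $J$ and of the remainders are independent and centered. The total variance is $O(k\alpha^2+k\beta^2\log a)$, so (3) and Chebyshev's inequality give correctness.

A site now stores only its marks, its pivots and one summary per level. This is $O(b\log^{3/2}b)=O(h_0^2/(\varepsilon\sqrt k))$ words in expectation. The space bound in [HYZ] is $O(h_0^{1/2}\log^{3/2}(1/\varepsilon)/(\varepsilon\sqrt k))$, which is no smaller.

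### 2.6 The upper bounds in Theorem 2

**(a)** It suffices to track frequencies. Use the same rounds and chunks, with identical instead of distinct copies. Within a chunk, the site reports every $\alpha$-th occurrence of each item, which takes at most $a$ messages. Fewer than $\alpha$ occurrences of the queried item follow its last report. Treat these as the remainder in Section 2.4. The cost is $O(A\log N)$ words.

**(b)** Let $C$ be a large constant, and let $c>0$ be small in terms of $C$. If $L_*\ge ck$, use (a) with $\delta=0$. Otherwise use the protocol of [CSS], which we analyze for completeness.

A stage begins by collecting and broadcasting the exact count $n_0$. Each arrival is then reported with probability $p=\min\{1,C\sqrt{kL_*}/(\varepsilon n_0)\}$, where $p=1$ if $n_0=0$. After $j$ reports the estimate is $n_0+j/p$. The stage ends at the $k$-th report, so it costs $O(k)$ words.

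Extend the stream indefinitely for the analysis. The number $S_j$ of arrivals up to the $j$-th report is a sum of independent geometric variables. By (1), except with probability $2e^{-\Omega(CL_*)}$,
$$\max_{j\le k}|S_j-j/p|\le(C-1)\sqrt{kL_*}/p .$$
In that event the error is at most $\varepsilon n_0$ throughout the stage (it is zero if $p=1$). The stage also has at least $k/(2p)\ge \varepsilon n_0\sqrt{k/L_*}/(2C)$ arrivals.

Hence $T=O\big(C\sqrt{L_*}\,\frac{\log N}{\varepsilon\sqrt k}\big)=O(C\sqrt{L_*}\,\delta e^{L_*})$ such stages cover $N$ arrivals, and the protocol stops after $T$ stages. For large $C$, a union bound gives failure probability at most $\delta$. The cost is $O(kT)$, as claimed. ∎

## 3. Lower bounds for counting

### Conventions for both lower bounds

Taking the median of $O(1)$ copies of a protocol, we may assume that $\delta$ is below any desired absolute constant. Decreasing $\delta$ only increases the bounds to be proved.

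Our inputs follow a fixed schedule of at most $N$ slots. Each slot belongs to one site and holds at most one element. For a segment of the schedule, the *history* $\mathcal H$ consists of all earlier input and all coins of the protocol. The *transcript* of the segment lists its messages with their slots, senders and receivers. The coordinator's answers during the segment are determined by $\mathcal H$ and the transcript.

We use the usual **rectangle property**: given $\mathcal H$, the inputs of the segment that produce a given transcript form a product set over the sites. It holds because whether a site behaves consistently with a transcript depends only on that site's input.

### The lower bounds in Theorem 2

Let $\Lambda=L$ for part (a) and $\Lambda=L_*$ for part (b). In both cases $k\le\Lambda/\varepsilon^2$, and we may assume that $\Lambda$ exceeds a large constant. Put
$$c_2=\frac{c_1^2}{36},\qquad k'=\lceil c_2k\rceil,\qquad \lambda=\min\{\Lambda/2,k'\},\qquad P=\Big\lfloor\frac{c_1}{3\varepsilon}\sqrt{\lambda/k'}\Big\rfloor .$$
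We check that $P\ge1$. If $\lambda=k'$, this holds because $\varepsilon$ is small. Otherwise $k'\ge2$, so $k'\le2c_2k$ and $\lambda/k'\ge\varepsilon^2/(4c_2)=9\varepsilon^2/c_1^2$.

The input is a variant of the one in [HYZ]. It has $\lfloor\frac12\log N\rfloor$ epochs $r=0,1,\dots$, each consisting of $P$ phases. In a phase of epoch $r$, each site $i\le k'$ receives $2^rX_i$ elements, where the $X_i$ are fresh uniform bits. Since $k'P\le k/\varepsilon$, there are at most $N$ slots. During epoch $r$,
$$\varepsilon n\le2\varepsilon k'P\,2^r<c_12^r\sqrt{k'\lambda}.\tag{4}$$
The total number $T$ of phases satisfies
$$k'T=\Omega\Big(\frac{\sqrt{k\min\{\Lambda,k\}}}\varepsilon\log N\Big),\qquad T=\Omega\Big(\frac{\log N}{\varepsilon\sqrt k}\Big).$$
So it suffices to show that $\Omega(k'T)$ messages are sent in expectation.

Let $Y_j$ be the number of messages in phase $j$, let $\mathcal H_j$ be its history, and let $\mathcal F_j$ be the event that the estimate is wrong at its end. We claim that
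$$\Pr[\mathcal F_j\mid\mathcal H_j]\ \ge\ c_1e^{-\lambda}\big(1-4\,\mathbb E[Y_j\mid\mathcal H_j]/k'\big).\tag{5}$$

Fix $\mathcal H_j$. By the rectangle property, the transcripts partition $\{0,1\}^{k'}$ into subcubes. Call $i$ *fixed* if $X_i$ is constant on the subcube containing $X$. Suppose that site $i$ neither sends nor receives a message, both on $X$ and on $X$ with bit $i$ flipped. Then the two transcripts coincide, so $i$ is not fixed. Hence
$$\Pr[i\text{ is fixed}]\le2\Pr[\text{site }i\text{ sends or receives a message}].$$
Each message involves one site, so the expected number of fixed coordinates is at most $2\,\mathbb E[Y_j\mid\mathcal H_j]$.

By Markov's inequality, with probability at least $1-4\,\mathbb E[Y_j\mid\mathcal H_j]/k'$ the subcube has dimension $s\ge k'/2$. On such a subcube the estimate is constant, while the count is a constant plus $2^r\mathrm{Bin}(s,\frac12)$. By (2), (4) and the symmetry of the binomial distribution, the estimate is then wrong with probability at least $c_1e^{-\lambda}$. This proves (5).

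**(a)** We have $\Pr[\mathcal F_j]\le\delta\le c_1e^{-\lambda}/2$. So (5) gives $\mathbb EY_j\ge k'/8$ for every $j$.

**(b)** Let $\mathcal G_j$ be the event that no $\mathcal F_i$ with $i<j$ occurs. It is determined by $\mathcal H_j$ and has probability at least $0.9$. The events $\mathcal G_j\cap\mathcal F_j$ are disjoint, so (5) gives
$$\delta\ \ge\ \sum_j\Pr[\mathcal G_j\cap\mathcal F_j]\ \ge\ c_1e^{-\lambda}\Big(0.9\,T-\frac4{k'}\sum_j\mathbb EY_j\Big).$$
Also $\delta/T=O(e^{-L_*})$, which is at most $c_1e^{-\lambda}/2$ because $L_*$ is large. Therefore $\sum_j\mathbb EY_j\ge k'T/10$. ∎

This completes Theorem 2. Part (a) also gives the bound $\Omega(A\log N)$ in Theorem 1.

## 4. The lower bound for ranks

It remains to show that rank tracking needs $\Omega((hB/w)\log N)$ words.

### 4.1 Butterfly permutations

Let $q=2^{15}$ and $M=q^d$, and write $[M]=\{0,\dots,M-1\}$. Write a *time* $s\in[M]$ in base $q$, with $s_1$ the **least** significant digit. Write a *value* $v\in[M]$ in base $q$, with $v_1$ the **most** significant digit.

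A *switch* of level $j\in\{1,\dots,d\}$ is a triple $R=(j,v_{<j},s_{>j})$. Each level has $q^{d-1}$ switches. A *setting* $\sigma$ gives each switch a bit $\sigma_R$. Let $\pi_R$ be the identity on $[q]$ if $\sigma_R=1$, and the reversal $u\mapsto q-1-u$ if $\sigma_R=0$.

Map a time $s$ to a value $v(s)$ by computing, for $j=1,\dots,d$ in turn,
$$v_j=\pi_{(j,v_{<j},s_{>j})}(s_j).$$
We say that $s$ *passes through* these $d$ switches. Each step is invertible. Hence $s\mapsto v(s)$ is a permutation, and exactly $q$ times pass through each switch. Also, for fixed $s_{\ge j}$, the map $s_{<j}\mapsto v_{<j}$ is a bijection.

For a query $Q=(t,x)\in[M]^2$, define
$$D_\sigma(Q)=|\{s<t: v(s)<x\}|,\qquad R_j=R_j(Q)=(j,x_{<j},t_{>j}).$$
Let $\phi(u,u')=\min\{u,u',q-u,q-u'\}$. For $j<l$, let $\theta_{jl}$ be the indicator of the event
$$\pi_{R_j}^{-1}(x_j)<t_j,\qquad \pi_{R_p}(t_p)=x_p\ \text{ for all } j<p<l,\qquad \pi_{R_l}(t_l)<x_l .$$

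**Lemma 5.** There is a function $c(Q)$, independent of $\sigma$, such that
$$D_\sigma(Q)=c(Q)+\sum_{j}\sigma_{R_j}\,\phi(t_j,x_j)+\sum_{j<l}\theta_{jl}.$$
In particular $D_\sigma(Q)$ depends only on the bits $\sigma_{R_1},\dots,\sigma_{R_d}$. Flipping one bit changes it by at most $q$.

*Proof.* Group the times $s<t$ by the most significant position $j$ at which $s$ and $t$ differ, and by the digit $s_j<t_j$. Within a group, $v_{<j}$ takes each value exactly once. So the times with $v_{<j}\ne x_{<j}$ contribute an amount independent of $\sigma$.

The one remaining time in the group passes through $R_j$. It is counted in exactly two cases:

1. $\pi_{R_j}(s_j)<x_j$;
2. $\pi_{R_j}(s_j)=x_j$, and $v_l<x_l$ at the first later position $l$ where $v$ and $x$ differ.

In case 2 the time passes through $R_{j+1},\dots,R_l$. So case 2, summed over $s_j<t_j$, contributes $\sum_{l>j}\theta_{jl}$.

Case 1, summed over $s_j<t_j$, contributes $\min\{t_j,x_j\}$ for the identity and $\max\{0,t_j+x_j-q\}$ for the reversal. The difference is $\phi(t_j,x_j)$. This proves the formula.

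Finally, flipping a bit changes $v(s)$ only for the $q$ times that pass through its switch. ∎

Let $\chi(u)=1$ for $q/4\le u<3q/4$, and $\chi(u)=-1$ for the other $u\in[q]$. Then $\chi$ has mean zero. For independent uniform $u,u'\in[q]$,
$$\kappa:=\mathbb E[\phi(u,u')\chi(u)\chi(u')]=\sum_{z\ge1}\Big(\mathbb E\big[\chi(u)\mathbf 1\{z\le u\le q-z\}\big]\Big)^2\ge\frac q8\cdot\frac1{16}=256.\tag{6}$$
The inequality keeps only the terms with $q/4<z\le3q/8$.

### 4.2 Accurate answers reveal half of the bits

Let $\sigma=(\sigma^1,\dots,\sigma^k)$ consist of independent uniform settings, one per site. It has $K=kdq^{d-1}$ bits. Let $Q$ be a uniform query, independent of everything else, and put $D=\sum_iD_{\sigma^i}(Q)$. We write $\mathrm H$ for Shannon entropy.

**Lemma 6.** Let $\Pi$ be a random variable such that $\sigma^1,\dots,\sigma^k$ are independent given $\Pi$, and $\mathrm H(\sigma\mid\Pi)\ge K/2$. Suppose that $\delta\le(2q)^{-8}$, and that some function $\hat D$ of $(\Pi,Q)$ satisfies $\Pr[|\hat D-D|>\Delta]\le\delta$. Then
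$$\Delta\ \ge\ \tfrac12\sqrt{kd\min\{L,kd\}}\ =\ \tfrac12\,\varepsilon f(d).$$

*Proof.* Put $\lambda=\min\{L,kd\}\ge1$ and $\gamma=\frac12\sqrt{\lambda/(kd)}\le\frac12$. We construct a mild reweighting of the posterior of $\sigma$ that moves the mean of $D$ far.

**Step 1: martingale differences.** Order the switches by level, and arbitrarily within each level. Define
$$p^i_R=\mathbb E[\sigma^i_R\mid\Pi,\sigma^i_{<R}],\qquad \xi^i_R=\sigma^i_R-p^i_R\in[-1,1].$$
Then $\mathbb E[\sigma^i_R\xi^i_R]=\mathbb E[p^i_R(1-p^i_R)]$. Let $V$ be the average of this quantity over the $K$ pairs $(i,R)$.

The binary entropy of $p$ is at most $2\sqrt{p(1-p)}$. The chain rule and Jensen's inequality therefore give $K/2\le \mathrm H(\sigma\mid\Pi)\le2K\sqrt V$. Thus $V\ge1/16$.

**Step 2: the Riesz product.** Define
$$\Psi_i=\prod_{j=1}^d\psi_{ij},\qquad \psi_{ij}=1+\gamma\,\xi^i_{R_j}\,\chi(t_j)\chi(x_j),\qquad \Psi=\prod_{i=1}^k\Psi_i\ \ge0 .$$
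Fix $\Pi$ and $Q$. The switches $R_1,\dots,R_d$ appear in increasing order. Given the bits of site $i$ before $R_j$, which determine the earlier factors, $\psi_{ij}$ has mean $1$ and second moment at most $1+\gamma^2$. Since the sites are conditionally independent,
$$\mathbb E[\Psi_i\mid\Pi,Q]=\mathbb E[\Psi\mid\Pi,Q]=1,\qquad \mathbb E\Psi^2\le(1+\gamma^2)^{kd}\le e^{\lambda/4}.\tag{7}$$

Now fix $\Pi$ and $\sigma$ instead. If $j\le l$ and $G(Q)$ depends only on $(t_{\ge j},x_{\le l})$, then
$$\mathbb E_Q[G\,\Psi_i]=\mathbb E_Q[G\,\psi_{ij}\cdots\psi_{il}].\tag{8}$$
To see this, average over $t_1,\dots,t_{j-1}$ in that order, and then over $x_d,\dots,x_{l+1}$ in that order. At each step exactly one remaining factor depends on the digit being averaged. It does so only through $\chi$, so it averages to $1$.

**Step 3: the mean moves.** We claim that
$$\mathbb E[(\Psi-1)D]\ \ge\ 8\gamma kd=4\sqrt{kd\lambda}.\tag{9}$$
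By (7) and conditional independence, the left side equals $\sum_i\mathbb E[(\Psi_i-1)D_{\sigma^i}(Q)]$. We expand each term by Lemma 5.

The term $c(Q)$ contributes zero, by (7).

For the linear terms, apply (8) with $l=j$. The switch $R_j$ is uniform on level $j$ and independent of $(t_j,x_j)$. Hence
$$\mathbb E_Q\big[(\Psi_i-1)\,\sigma^i_{R_j}\phi(t_j,x_j)\big]=\frac{\gamma\kappa}{q^{d-1}}\sum_{R\text{ of level }j}\sigma^i_R\,\xi^i_R .$$
Summing over $i$ and $j$ and taking expectations gives $\gamma\kappa\,kd\,V$. By (6) and Step 1 this is at least $16\gamma kd$.

For the remaining terms, note that $\theta_{jl}$ depends on $Q$ only through $(t_{\ge j},x_{\le l})$. Moreover $\mathbb E_Q\theta_{jl}\le q^{-(l-j-1)}$, because for $j<p<l$ the event prescribes $x_p$ as a function of $t$ and $x_{<p}$. Also
$$|\psi_{ij}\cdots\psi_{il}-1|\le(1+\gamma)^{l-j+1}-1\le\gamma\,2^{l-j+1}.$$
So by (8), for each $i$ and $j$,
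$$\sum_{l>j}\big|\mathbb E_Q[(\Psi_i-1)\theta_{jl}]\big|\le4\gamma\sum_{z\ge0}(2/q)^z\le8\gamma .$$
These terms contribute at least $-8\gamma kd$ in total, which proves (9).

**Step 4: an accurate estimator limits the movement.** Draw $\sigma'$ from the conditional distribution of $\sigma$ given $\Pi$, conditionally independently of $\sigma$. Let $D'$ be its count for the same query $Q$. Then $(\sigma',\Pi,Q)$ has the same distribution as $(\sigma,\Pi,Q)$, so
$$\Pr[|D-D'|>2\Delta]\le2\delta .$$
By (7) we also have $\mathbb E[(\Psi-1)D']=0$.

Given $Q$ alone, Lemma 5 shows that $D$ is a function of $kd$ independent bits, each of which changes it by at most $q$. McDiarmid's inequality gives
$$\Pr\big[|D-\mathbb E[D\mid Q]|>u\big]\le2e^{-2u^2/(kdq^2)}.$$
Integrating yields $\|D-\mathbb E[D\mid Q]\|_4\le q\sqrt{kd}$, and hence $\|D-D'\|_4\le2q\sqrt{kd}$.

Now split according to whether $|D-D'|\le2\Delta$. By (9), Hölder's inequality and (7),
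$$\begin{aligned}4\sqrt{kd\lambda}&\le\mathbb E[(\Psi-1)(D-D')]\\&\le2\Delta\,\mathbb E|\Psi-1|+\|\Psi-1\|_2\,\|D-D'\|_4\,(2\delta)^{1/4}\\&\le4\Delta+e^{\lambda/8}\cdot2q\sqrt{kd}\,(2\delta)^{1/4}.\end{aligned}$$
Since $\lambda\le L$, the last term is at most $3q\,\delta^{1/8}\sqrt{kd}\le2\sqrt{kd\lambda}$. (It is zero if $\delta=0$.) Thus $\Delta\ge\frac12\sqrt{kd\lambda}$. ∎

### 4.3 Completing the proof of Theorem 1

If $h\le33$, then $hB=O(A)$ and Section 3 already gives the bound. So assume $h>33$.

**Parameters.** Let $d$ be the largest positive integer with $4kq^d<f(d)$. It exists because $f(1)=k2^{h-1}>4kq$ and $f(d)\le kd/\varepsilon$. By maximality,
$$4kq^{d+1}\ge f(d+1)\ge f(d)\ge k2^{h-1}.$$
This gives $h\le15d+18$, so $d\ge2$ and $h\le33d$. Consequently $f(d)\ge B/33$, and
$$K=kdq^{d-1}\ge \frac{d\,f(d)}{4q^2}=\Omega(hB).$$
Also $q^{d/2}\le q^d/d\le1/\varepsilon$, so $kM\le k/\varepsilon^2\le\sqrt N$.

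**The input.** There are $\lfloor\frac12\log N\rfloor$ epochs $r=0,1,\dots$. Each epoch uses fresh uniform settings $\sigma^1,\dots,\sigma^k$, which define permutations $v^1,\dots,v^k$. Epoch $r$ has steps $s=0,\dots,M-1$. In step $s$, each site $i$ in turn receives the $2^r$ elements
$$(v^i(s),r,i,z),\qquad 1\le z\le2^r.$$
Tuples are ordered lexicographically. They are distinct, and they form a fixed set of size at most $N$, which we embed in the universe.

**The cost of an epoch.** Fix an epoch $r$, with history $\mathcal H$ and transcript $\mathcal T$, and let $\Pi=(\mathcal H,\mathcal T)$. By the rectangle property, the settings $\sigma^i$ of this epoch are independent given $\Pi$.

After $t$ steps of the epoch, ask for the rank of the smallest tuple with first coordinate $x$. The true answer is $2^r\sum_iD_{\sigma^i}(t,x)$ plus a quantity determined by $\mathcal H$ and $x$. At this time $n\le2kM\,2^r$. So the coordinator's answer yields an estimator $\hat D(\Pi,Q)$ that, with probability at least $1-\delta$, has error at most
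$$\Delta=2\varepsilon kM<\tfrac12\,\varepsilon f(d).$$
Lemma 6 now forces $\mathrm H(\sigma\mid\Pi)<K/2$. Since $\sigma$ is independent of $\mathcal H$,
$$\mathrm H(\mathcal T)\ge I(\sigma;\mathcal T\mid\mathcal H)>K/2 .$$

A transcript of $W$ words has a prefix-free encoding of $1+O(wW)$ bits, because the slot, site and direction of a message take $O(\log N)=O(w)$ bits. Hence the epoch uses $\Omega(K/w)=\Omega(hB/w)$ words in expectation.

Summing over the epochs gives $\Omega((hB/w)\log N)$ words on our random input, and therefore on some fixed input. Together with Sections 2 and 3, this proves Theorem 1. ∎
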